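# A Short Proof that Temporal Cliques Admit Sparse Spanners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a complete graph on $n$ vertices whose edges carry time labels. A *temporal spanner* is a set of edges within which each vertex reaches each other vertex along a path with non-decreasing labels. Casteigts, Peters, and Schoeters proved that $O(n\log n)$ edges always suffice. We derive their theorem from one observation about stars and the fact that every tournament has a player who beats at least half of the others. The proof also shows that paths of three edges are enough, a setting in which the best previous bound was $n^{1+o(1)}$. As a by-product, we shorten Baligács's recent proof of a linear bound and lower that bound from $7n$ to $5n$.

## 1 Introduction

When the links of a network are available only at certain times, information must follow paths that respect the order of these times. Such paths are called *journeys*. Two journeys cannot always be concatenated, so reachability is not transitive, and a spanning tree no longer guarantees connectivity. It is then natural to ask how many links must be kept for all vertices to reach one another.

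### 1.1 Sparse Spanners and Related Work

The question goes back to Kempe, Kleinberg, and Kumar [9]. Axiotis and Fotakis [2] showed that $\Omega(n^2)$ edges may be needed in general. For complete graphs, Casteigts, Peters, and Schoeters [7] obtained $O(n\log n)$ edges by combining three techniques: dismountability, fireworks, and layered delegations.

Their proof has been simplified twice. Angrick *et al.* [1] pass to a complete bipartite graph and show that vertices of the larger side can be deleted (*dismounted*) at a cost of two edges each. They then split one side, dismount each part until it is balanced, recurse, and solve the resulting recurrence. Carnevale, Casteigts, and Corsini [6] show that the passage to bipartite graphs also follows from dismountability. To our knowledge, these are the simplest proofs so far. With additional arguments, Baligács [3] recently reached $7n$ edges.

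Requiring short journeys has so far led to larger spanners. Bilò *et al.* [5] obtained $O(n\log^2 n)$ edges with $O(\log n)$ hops, and $\widetilde O(n^{3/2})$ edges with three hops. Baligács *et al.* [4] improved the latter bound to $n^{1+2/\sqrt{\ln n}}$. Two hops may require $\Omega(n^2)$ edges [5].

### 1.2 Contributions

We give a direct proof of the theorem of [7]. To each ordered pair of vertices we attach a set of at most $4n$ edges, its *relay*. Of any two pairs, one is connected by the relay of the other. Hence some relay connects half of the pairs, and $2\log_2 n$ relays connect them all.

Compared with [1, 6], the proof needs no bipartite reduction, no dismounting, and no recursion on smaller graphs. Nor does it ever concatenate journeys: each pair receives an explicit journey of three hops, checked by two inequalities. The conclusion is therefore stronger, and improves the bound of [4] to $8n\log_2 n$.

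Several ingredients have appeared before. Routing a group of vertices through the last one to meet a common neighbour is an idea of [7], also used in [4, 5]. Relays are close to the pairs of *extended stars* of [3], one centred at a source and one at a target. Covering a constant fraction of the pairs per round is done in [5] for cliques with two time labels. The halving argument for tournaments is classical (see Erdős [8]). What is new is the observation that relays define a tournament on the *pairs* of vertices.

Section 2 fixes the model. Sections 3 and 4 contain the whole proof, and Section 5 discusses running time. Section 6, which is not needed for the main theorem, uses relays to shorten the argument of [3]. Section 7 concludes with two open questions.

## 2 Definitions and Basic Results

### 2.1 Model and Definitions

A *temporal clique* is a complete graph on a set $V$ of $n\ge 2$ vertices, in which each edge has a non-empty set of integer labels. A *journey* is a path together with one label from each of its edges, such that these labels are non-decreasing along the path. It is *strict* if they are increasing. Its edges are called *hops*. A *temporal spanner* is a set of edges containing a journey from each vertex to each other vertex. It is a *3-spanner* if these journeys can be chosen with at most three hops.

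A *request* is an ordered pair $(a,b)$ of vertices. A set of edges *serves* this request if it contains a journey of at most three hops from $a$ to $b$.

### 2.2 Single Labels and Walks

Discarding labels creates no journey, so we keep one label $\lambda(ab)=\lambda(ba)$ on each edge $ab$. Ties are allowed. For strict journeys, the theorem of [7] assumes that this choice can be made *simple*, meaning that adjacent edges get different labels. Every journey is then strict, so this case needs no separate treatment.

To avoid distinguishing cases when vertices coincide, we give each vertex a loop with $\lambda(vv)=0$, and we let journeys repeat vertices and edges. (Similar conventions are used in [1, 3].) This is harmless. Cutting out the part between two visits to the same vertex leaves the labels non-decreasing, so every such walk contains a loop-free journey with the same endpoints. Loops can thus be dropped from the final spanner.

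## 3 The Relay Technique

The star centred at $v$ serves every request $(a,b)$ with $\lambda(av)\le\lambda(vb)$. The following lemma shows that, with a few more edges, the two occurrences of $v$ in this condition may be different vertices.

**Lemma 1 (Relays).** *For all $u,v\in V$, there is a set $R(u,v)$ of at most $4n$ edges that serves every request $(a,b)$ such that*
$$\lambda(av)\le\lambda(ab)\qquad\text{or}\qquad\lambda(ab)\le\lambda(ub).\tag{1}$$
*In particular, $R(u,v)$ serves $(a,b)$ whenever $\lambda(av)\le\lambda(ub)$.*

*Proof.* Select the edge $av$ for every $a$. For every $b$, consider the vertices $a$ with $\lambda(av)\le\lambda(ab)$. If there are any, let $x$ be one of them maximizing $\lambda(xv)$, and select $xb$. For each such $a$, the walk $(a,v,x,b)$ is a journey, because
$$\lambda(av)\le\lambda(xv)\le\lambda(xb).$$

Symmetrically, select the edge $ub$ for every $b$. For every $a$, consider the vertices $b$ with $\lambda(ab)\le\lambda(ub)$. If there are any, let $y$ be one of them minimizing $\lambda(uy)$, and select $ay$. For each such $b$, the walk $(a,y,u,b)$ is a journey, because
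$$\lambda(ay)\le\lambda(uy)\le\lambda(ub).$$

At most $4n$ edges have been selected. Finally, if (1) fails, then $\lambda(ub)<\lambda(ab)<\lambda(av)$, which proves the last claim. ∎

## 4 Domination and Halving

Say that a request $(u,v)$ *dominates* a request $(a,b)$ if $\lambda(av)\le\lambda(ub)$. By Lemma 1, the relay $R(u,v)$ serves all the requests that $(u,v)$ dominates.

**Lemma 2 (Halving).** *In any set of $m\ge1$ requests, some request dominates at least $(m+1)/2$ members of the set.*

*Proof.* The request $(u,v)$ dominates $(a,b)$ if $\lambda(av)\le\lambda(ub)$, while $(a,b)$ dominates $(u,v)$ if $\lambda(ub)\le\lambda(av)$. One of these inequalities holds. Each request also dominates itself. There are thus at least $\binom m2+m=m(m+1)/2$ dominations within the set, and the claim follows by averaging. ∎

**Theorem 1.** *Every temporal clique on $n$ vertices has a temporal spanner, and even a 3-spanner, with at most $8n\log_2 n$ edges.*

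*Proof.* Initially, the $n(n-1)$ requests between distinct vertices are pending. While some are pending, apply Lemma 2 to them, select the relay of the resulting request, and discard the requests that it dominates. These are served, by Lemma 1.

Let $m$ be the number of pending requests. The quantity $m+1$ is initially at most $n^2$, and each round divides it by at least two. Hence there are at most $2\log_2 n$ rounds, each selecting at most $4n$ edges. ∎

## 5 Time Complexity and Summary of the Algorithm

The algorithm is a single loop: select the relay of a pending request that dominates the most pending requests, and discard those requests. Testing a domination takes one comparison, and building a relay takes $O(n^2)$ time. A round therefore takes $O(m^2+n^2)$ time. Since $m$ decreases geometrically, the total is $O(n^4)$. Together with Section 2.2, this recovers the full result of [7], including its strict version and its polynomial running time.

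One can also pick the pending request uniformly at random. By the count in Lemma 2, this at least halves $m$ in expectation, so some request is still pending after $r$ rounds with probability at most $n^2/2^r$. The expected size is then $O(n\log n)$, and the expected time is $O(n^2\log n)$.

## 6 From Relays to Linear Spanners

If journeys may be long, the logarithm can be removed. We follow the plan of Baligács [3]. After dismounting, she shows that either two extended stars connect many pairs, or many sources reach the centre of a star early. We use a relay for the first alternative, and choose a time threshold at which both alternatives can be used at once.

### 6.1 Dismounting or Splitting

Let $A,B\subseteq V$, not necessarily disjoint. An *$(A,B)$-journey* is a journey $(a_1,b_1,\dots,a_r,b_r)$ with $r\ge 1$, all $a_i\in A$, and all $b_i\in B$. Its *arrival time* is $\lambda(a_rb_r)$. An *$(A,B)$-spanner* is a set of edges containing an $(A,B)$-journey from each $a\in A$ to each $b\in B$.

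**Observation 1.** In the proof of Lemma 1, let $a$ range only over a set $A'$ and $b$ only over a set $B'$, with $u$ and $v$ still arbitrary. Then at most $2(|A'|+|B'|)$ edges are selected, including $av$ for all $a\in A'$. Each $(a,b)\in A'\times B'$ satisfying (1) receives a journey $(a,v,x,b)$ with $x\in A'$, or a journey $(a,y,u,b)$ with $y\in B'$.

**Lemma 3.** *For all $A,B\subseteq V$, there is an $(A,B)$-spanner with at most $4(|A|+|B|)$ edges.*

*Proof.* We use induction on $|A|+|B|$, for all labellings at once. The claim is trivial if a set is empty. Negating the labels and reversing the journeys exchanges the roles of $A$ and $B$, so assume $1\le|A|\le|B|$. For $b\in B$, let $b^+$ be a vertex of $A$ maximizing $\lambda(b^+b)$.

**Case 1** ($\lambda(b^+b)\le\lambda(b^+c)$ for some distinct $b,c\in B$). We dismount $c$, as in [1]. Take an $(A,B\setminus\{c\})$-spanner by induction, and add the two edges $b^+b$ and $b^+c$. Any $(A,B)$-journey to $b$ arrives by time $\lambda(b^+b)$, so it can continue through $b^+$ to $c$.

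**Case 2** ($\lambda(b^+c)<\lambda(b^+b)$ for all distinct $b,c\in B$). Now $b$ is the unique latest neighbour of $b^+$ in $B$, so the map $b\mapsto b^+$ is injective. As $|A|\le|B|$, it is a bijection. Let $k=|A|=|B|$.

Fix $v\in B$. For $a\in A$, let $\tau(a)$ be the earliest arrival time of a three-hop $(A,B)$-journey from $a$ to $v$. Such a journey exists, for instance $(a,v,a,v)$. Choose $u\in A$ maximizing $\tau(u)$, and set
$$A_1=\{a\in A:\lambda(av)<\tau(u)\},\qquad A_2=A\setminus A_1,\qquad B_i=\{b\in B: b^+\in A_i\}.$$
Note that $|B_i|=|A_i|$. We split $A\times B$ into three parts.

1. *The pairs in $A_1\times B_1$.* For such a pair $(a,b)$, the walk $(u,b,a,v)$ is not a journey, since it would arrive before $\tau(u)$. Hence (1) holds. Observation 1 connects all these pairs with at most $4|A_1|$ edges, including $av$ for all $a\in A_1$. The journeys are $(A,B)$-journeys, because $u\in A$ and $v\in B$.

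2. *The pairs in $A\times B_2$.* Select $av$ for each $a\in A_2$, so that all edges between $A$ and $v$ are now selected. For each $a\in A_2$, also select the first two edges of a journey attaining $\tau(a)$. Every vertex of $A$ now has an $(A,B)$-journey to $v$ arriving by time $\tau(u)$. Finally, select $b^+b$ for each $b\in B_2$. Since $\tau(u)\le\lambda(b^+v)\le\lambda(b^+b)$, these journeys continue through $b^+$ to $b$. This part adds at most $4|A_2|$ edges.

3. *The pairs in $A_2\times B_1$.* As $|A_2|+|B_1|=k<2k$, induction gives an $(A_2,B_1)$-spanner with at most $4k$ edges.

The total is at most $4|A_1|+4|A_2|+4k=8k=4(|A|+|B|)$. ∎

### 6.2 Emitters and Collectors

Taking $A=B=V$ already gives a temporal spanner with at most $8n$ edges. To lower the constant, we first shrink both sets by a greedy version of the fireworks of [7]. For each vertex $w$, fix non-loop edges $e^-(w)$ and $e^+(w)$ at $w$ with smallest and largest label, respectively.

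**Lemma 4.** *There are a set $A$ of at most $n/2$ vertices and a set of at most $n-|A|$ edges through which every vertex outside $A$ reaches some $a\in A$ by time $\lambda(e^-(a))$.*

*Proof.* Scan the vertices $w$ in non-increasing order of $\lambda(e^-(w))$. Put $w$ in $A$ if $e^-(w)$ shares no endpoint with $e^-(a)$ for any $a$ already in $A$. The edges $e^-(a)$ with $a\in A$ form a matching, so $|A|\le n/2$. Select this matching, together with $e^-(w)$ for each of the $n-2|A|$ unmatched vertices $w$.

A matched vertex outside $A$ uses its matching edge. An unmatched vertex $w$ was rejected during the scan, so $e^-(w)$ meets some $e^-(a)$ with $a\in A$ and $\lambda(e^-(w))\le\lambda(e^-(a))$. It uses $e^-(w)$, followed by $e^-(a)$ if necessary. ∎

**Theorem 2.** *Every temporal clique on $n$ vertices has a temporal spanner with at most $5n$ edges.*

*Proof.* Take $A$ and its edges from Lemma 4. With time reversed, the same lemma gives a set $B$ of at most $n/2$ vertices and at most $n-|B|$ edges, through which every vertex outside $B$ is reached from some $b\in B$ leaving no earlier than $\lambda(e^+(b))$. Add an $(A,B)$-spanner from Lemma 3.

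A loop-free journey from $a\in A$ to $b\in B$ leaves no earlier than $\lambda(e^-(a))$ and arrives no later than $\lambda(e^+(b))$. It therefore fits between the journeys into $a$ and the journeys out of $b$. If $a=b$, these can be concatenated directly, since $\lambda(e^-(a))\le\lambda(e^+(a))$. Thus every vertex reaches every other vertex, and the number of edges is at most
$$(n-|A|)+(n-|B|)+4(|A|+|B|)=2n+3(|A|+|B|)\le 5n.\qquad∎$$

## 7 Concluding Remarks and Open Questions

The $O(n\log n)$ bound comes down to the fact that the two labels $\lambda(av)$ and $\lambda(ub)$ can be compared: either outcome lets one request be served by the relay of the other. The logarithm arises because each round pays for a whole relay, however few requests remain. Section 6 avoids this cost by shrinking the vertex sets, but its journeys may be long. The following question from [4] thus remains open, now with only a logarithmic gap.

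**Open question 1.** Does every temporal clique have a 3-spanner with $O(n)$ edges?

For unrestricted journeys, the remaining issue is the constant, for which the experiments in [7] suggest the value $2$.

**Open question 2.** Can the bound $5n$ of Theorem 2 be lowered to $2n-3$, as asked in [7]?
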